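\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\diff}{\mathrm d}
\newcommand{\m}{\mathrm m}

\begin{document}

\title[Hamiltonian Morse homology via broken geodesics]{Morse homology for the Hamiltonian action via broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Asselle and Starostka: the Hamiltonian action on the space of $H^s\times H^{1-s}$ loops in the cotangent bundle of a closed manifold has a Morse complex, and this complex computes the homology of the free loop space. We expand velocity and momentum in the Haar basis with respect to a parallel frame, and choose a pseudo-gradient flow under which the high modes obey a linear system in the plane. All connecting orbits below a given action then lie in a finite dimensional vector bundle over a space of broken geodesics, where classical Morse theory and the Thom isomorphism finish the proof. The argument works for every $s\in(1/2,1)$.
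\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $\T=\R/\Z$. The one-periodic orbits of a Hamiltonian $H:\T\times T^*M\to\R$ are the critical points of the action
$$\A_H(q,p)=\int_0^1\big(p\cdot\dot q-H(t,q,p)\big)\,\diff t .$$
Their Morse index and co-index are infinite, so that attaching cells to sublevel sets gives no information about them. On $\R^{2n}$ and on tori, Rabinowitz \cite{Rab} and Conley and Zehnder \cite{CZ} overcame this by using the linear structure: the action is a quadratic form on loops of class $H^{1/2}$, plus a term with compact gradient. Such loops can be discontinuous, and therefore do not form a manifold when the target is curved. For cotangent bundles, Asselle and Starostka \cite{AS20} proposed to use instead the Hilbert manifold $\M^{1-s}$ of loops $(q,p)$ with $q$ of class $H^s$ and $p$ of class $H^{1-s}$, where $s>1/2$.

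In \cite[Theorem 1.1]{AS22} the same authors showed that for $s\in(1/2,3/4)$ the action has a Morse complex on $\M^{1-s}$, whose homology is that of the free loop space $\Lambda M$. They consider smooth Hamiltonians such that
\begin{equation}\label{eq:H}
H(t,q,p)=\tfrac12|p-\theta_{t,q}|^2+U(t,q)\qquad\text{outside a compact set},
\end{equation}
where $\theta$ is a one-form and $U$ a function, both time-dependent, and they assume throughout that the critical points are non-degenerate. Their proof rests on the theory of Abbondandolo and Majer \cite{AM05}. It requires a strongly integrable essential subbundle, commutator estimates, a homogenization result for flows, an infinite dimensional transversality theorem, continuation maps, and an adaptation of the chain isomorphism of \cite{AbS}. The purpose of this paper is to prove the theorem without any of these. No convexity is assumed inside the compact set, and $M$ need not be orientable.

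\begin{thm}\label{thm:main}
Let $H$ be a smooth Hamiltonian satisfying \eqref{eq:H}, let $s\in(1/2,1)$, and assume that the critical points of $\A_H:\M^{1-s}\to\R$ are non-degenerate.
\begin{enumerate}
\item There is a smooth Morse--Smale vector field $F$ on $\M^{1-s}$ which is admissible in the sense of Definition~\ref{dfn:adm}. In particular, $\A_H$ is a Lyapunov function for $F$, and the rest points of $F$ are the critical points of $\A_H$ and are hyperbolic.
\item For every such $F$, each non-empty intersection $W^u(x)\cap W^s(y)$ is a pre-compact manifold of dimension $\m(x)-\m(y)$, where $\m$ is the relative Morse index. Counting flow lines modulo two defines a chain complex, which up to isomorphism does not depend on $F$.
\item The homology of this complex is isomorphic to $H_*(\Lambda M;\Z_2)$. Hence it does not depend on $H$ or $s$, and it is isomorphic to the Floer homology of $T^*M$.
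\end{enumerate}
\end{thm}

Here is the idea. Let $v$ and $u$ be the velocity $\dot q$ and the momentum $p$, read in a parallel frame along $q$. The leading term of the action is then $\langle u,v\rangle$. The Sobolev exponents $s-1$ of $v$ and $1-s$ of $u$ lie in $(-1/2,1/2)$, and this is the range in which both can be expanded in Haar functions. We choose the flow so that the high Haar modes of $(v,u)$ solve a linear system without bounded solutions. Along a connecting orbit $v$ and $u$ must then be step functions, and $v$ is a step function precisely when $q$ is a broken geodesic. So, below any action level, the Morse complex \emph{equals} a finite dimensional one.

Several ingredients are borrowed. The functional setting is that of \cite{AS20}, and gluing chart-wise gradients by a partition of unity is also the starting point of \cite{AS22}. Finite dimensional reductions of the action go back to \cite{AZ,CZ}. In a fixed Hilbert space, finite rank approximation of vector fields of the form ``linear plus compact'' underlies the Conley index of \cite{GIP}, which is compared with Morse homology in \cite{Sta,IRSSV}; see \cite{ACS} for Morse homology of such fields on Banach spaces. The map $q\mapsto v$ is the derivative of Cartan's anti-development, whose relation with broken geodesics is exploited in \cite{AD}. Finite dimensional models for the action on $T^*M$, computed through a Thom isomorphism, appear in work of Viterbo \cite{Vit} and Kragh \cite{Kra}, following Chaperon \cite{Cha}. What we add is a flow on $\M^{1-s}$ itself that contains such models as invariant submanifolds.

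Some restriction on the vector field is unavoidable for strongly indefinite functionals \cite{AM04}. Ours is different from the one in \cite{AS22}, while the generators and, up to normalization, the grading are the same. The isomorphisms in Theorem~\ref{thm:main} are obtained by comparing dimensions, and we do not construct the continuation maps of \cite[Section 7]{AS22}. As in that paper, the assertion on Floer homology is deduced from the known computation of the latter.

The paper is organized as follows.
\begin{itemize}
\item Section 2 introduces the variables $(v,u)$ and recalls two classical theorems.
\item Section 3 gives charts in which the action is a quadratic form plus a compact term.
\item Section 4 constructs admissible vector fields.
\item Section 5 proves the reduction to finite dimensions and deduces transversality.
\item Section 6 defines the Morse complex and computes its homology.
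\end{itemize}

\section{Preliminaries}

\subsection{The functional setting}
Put $\sigma=1-s\in(0,1/2)$ and $I=[0,1]$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ pairing and norm, and $\|\cdot\|_\tau$ for the norm of $H^\tau=H^\tau(I)$. For $0<\tau<1/2$, the space $H^{-\tau}$ is the dual of $H^\tau$. Besides the Sobolev, Rellich and interpolation theorems, we use the following standard facts \cite{LM,RS}, valid for $1/2<r<1$ and $|\tau|<1/2$:
\begin{itemize}
\item $H^r$ is an algebra, and composition with a smooth function is a smooth map on it;
\item multiplication $H^r\times H^\tau\to H^\tau$ is continuous;
\item $g\mapsto(g(0),\dot g)$ is an isomorphism $H^r\to\R\times H^{r-1}$.
\end{itemize}
The product and chain rules extend to these spaces by density.

Embed $M$ isometrically in $\R^N$, identify $T^*M$ with $TM$, and let $\Pi(x)$ be the orthogonal projection onto $T_xM$. Set $\Lambda^r=H^r(\T,M)$. Then
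$$\M=\M^{1-s}=\{(q,p)\in\Lambda^s\times H^\sigma(\T,\R^N)\mid \Pi(q)p=p\}$$
is a smooth Hilbert bundle $\pi:\M\to\Lambda^s$. We write $\A=\A_H$. By \eqref{eq:H} there is $C>0$ with
\begin{equation}\label{eq:growth}
|\partial_pH-p|\le C,\qquad \big|H-\tfrac12|p|^2\big|\le C(1+|p|),\qquad p\cdot\partial_pH-H\ge\tfrac12|p|^2-C .
\end{equation}
Moreover, in local coordinates $\partial_q^i\partial_p^jH=O\big((1+|p|)^{2-j}\big)$ for $i+j\le2$. A critical point of $\A$ solves Hamilton's equations weakly, with right-hand side in $L^1$, and is therefore a smooth periodic orbit. All homology groups have coefficients in $\Z_2$.

\subsection{Haar norms}
Let $P_k$ be the $L^2$-orthogonal projection onto the functions which are constant on each dyadic interval of length $2^{-k}$. Put $Q_k=\mathrm{id}-P_k$, $\Delta_0=P_0$, and $\Delta_j=P_j-P_{j-1}$ for $j\geq 1$. The next lemma is classical \cite{Tri}.

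\begin{lem}\label{lem:haar}
For $|\tau|<1/2$, the norms of $H^\tau(I)$ and $H^\tau(\T)$ are both equivalent to $\big(\sum_j4^{j\tau}\|\Delta_ju\|^2\big)^{1/2}$.
\end{lem}

\begin{proof}
By duality we may assume $\tau>0$. We have
$$\|\Delta_{j+1}u\|^2\le\|Q_ju\|^2\le2^j\iint_{|t-t'|\le2^{-j}}|u(t)-u(t')|^2\,\diff t\,\diff t' .$$
Multiplying by $4^{j\tau}$ and summing bounds the Haar norm by the Gagliardo norm on $I$, which is bounded by the one on $\T$. Conversely, let $\omega_l=\sup_{|h|\le2^{-l}}\|u(\cdot+h)-u\|_{L^2(\T)}$. Since $\Delta_ju$ is a step function, $\omega_l\le2\sum_j\min\{1,2^{(j-l)/2}\}\|\Delta_ju\|$. As $0<\tau<1/2$, the sequence $2^{l\tau}\omega_l$ is thus bounded by the convolution of $2^{j\tau}\|\Delta_ju\|$ with a summable sequence. Its $\ell^2$ norm controls the Gagliardo seminorm on $\T$.
\end{proof}

From now on we put $D=\sum_j4^{j\sigma}\Delta_j$ and use the norms
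$$\|u\|_\sigma^2=\langle Du,u\rangle,\qquad\|v\|_{-\sigma}^2=\langle D^{-1}v,v\rangle .$$

\subsection{The parallel frame}
\begin{lem}\label{lem:frame}
Let $1/2<r<1$. Parallel transport extends from smooth loops to a smooth map $q\mapsto G_q$ from $\Lambda^r$ to $H^r(I,O(N))$, with $G_q(t)T_{q(0)}M=T_{q(t)}M$. Consequently the map
$$q\mapsto v(q):=G_q^{-1}\dot q\in H^{r-1}(I,T_{q(0)}M)\subset H^{r-1}(I,\R^N)$$
is smooth on $\Lambda^r$. Moreover, the sets $\{q\in\Lambda^s\mid\|v(q)\|_{-\sigma}\le R\}$ are bounded in $H^s$.
\end{lem}

\begin{proof}
For smooth $q$, parallel transport is given by the solution of
$$\dot G=a_qG,\qquad G(0)=\mathrm{id},\qquad a_q:=\big[\tfrac{\diff}{\diff t}\Pi(q),\Pi(q)\big].$$
The antisymmetric matrix $a_q\in H^{r-1}$ depends smoothly on $q\in\Lambda^r$. The operator $G\mapsto a_qG$ is compact from $H^r$ to $H^{r-1}$, because it is bounded on $H^{r'}$ for $1/2<r'<r$. So $G\mapsto(G(0),\dot G-a_qG)$ is Fredholm of index zero. It is injective, since $\dot G=a_qG$ implies that $G^TG$ is constant. Hence it is invertible, and $G_q$ exists, is orthogonal, and depends smoothly on $q$. The statements about tangent spaces follow by density.

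For the last claim fix $1/2<r<s$. The curve $\Xi=(q,G_q)$ lies in the compact set $M\times O(N)$. Substituting $\dot q=Gv$ in $a_q$ shows that $\dot\Xi=\Theta(\Xi)v$ for a fixed smooth function $\Theta$. As $\Theta$ is Lipschitz, the Gagliardo norm and interpolation give
$$\|\Xi\|_s\lesssim1+\|\Theta(\Xi)\|_r\,R\lesssim1+(1+\|\Xi\|_r)R\lesssim1+\big(1+\|\Xi\|_s^{r/s}\big)R .$$
Since $r/s<1$, this bounds $\|\Xi\|_s$.
\end{proof}

By Lemmas~\ref{lem:haar} and~\ref{lem:frame}, we may replace the fibre coordinate $p$ by $u=G_q^{-1}p\in H^\sigma(I,T_{q(0)}M)$. Thus
$$\A(q,u)=\langle u,v\rangle-\int_0^1H(t,q,G_qu)\,\diff t .$$

\subsection{Broken geodesics}\label{ss:broken}
We have $Q_kv(q)=0$ if and only if $q$ is a geodesic on each dyadic interval of length $2^{-k}$. Let $E(q)=\|\dot q\|^2=\|v\|^2$ and $\Lambda_c=\{q\in H^1(\T,M)\mid E<c\}$. The following is Morse's finite dimensional approximation; see \cite[\S16]{Mil63} and \cite[\S3]{GH}.

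\begin{thm}\label{thm:broken}
There is $\iota>0$ such that, for every $k$, evaluation at the break points identifies
$$B_k=\{q\mid Q_kv(q)=0,\ E(q)<2\iota\,2^k\}$$
with an open subset of $M^{2^k}$, the set $B_k\cap\{E\le\iota2^k\}$ is compact, and for $c\le\iota2^k$ the inclusion $B_k\cap\{E<c\}\subset\Lambda_c$ is an isomorphism in homology.
\end{thm}

The inclusion $B_k\subset\Lambda^s$ is smooth and has evaluation as a left inverse, so it is an embedding. Put $d=n2^k=\dim B_k$ and
$$Y_k=\{(q,u)\mid q\in B_k,\ Q_ku=0\},\qquad Z_k=Y_k\cap\{E\le\iota2^k\}.$$
Then $Y_k$ is a submanifold of $\M$ and a vector bundle of rank $d$ over $B_k$. We use $\xi=u-v$ as fibre coordinate on it. By \eqref{eq:growth}, uniformly in $k$,
\begin{equation}\label{eq:fibre}
\A=\tfrac12E-\tfrac12\|\xi\|^2+O\big(1+\sqrt E+\|\xi\|\big),\qquad \diff\A[(0,\xi)]\le-\|\xi\|^2+C\|\xi\|\qquad\text{on }Y_k .
\end{equation}
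In particular $\A\to-\infty$ as $\|\xi\|\to\infty$, uniformly on $Z_k$.

\subsection{The finite dimensional Morse complex}
Let $X$ be a smooth vector field on a finite dimensional manifold $Y$, with hyperbolic rest points. Let $f$ be a smooth function with $\diff f[X]<0$ away from the rest points, these being non-degenerate critical points of $f$. Let $Z\subset Y$ be a closed set, invariant under the local flow, whose boundary contains no rest point. Write $Z^a=Z\cap\{f\le a\}$.

\begin{thm}\label{thm:classical}
Let $a_0<a$ be regular values such that $Z^a\cap\{f\ge a_0\}$ is compact and $Z^{a_0}$ contains no rest point. Assume that the stable and unstable manifolds of the rest points in $Z^a$ meet transversally. Then there are finitely many flow lines between two such points of consecutive indices. Counting them modulo two defines a chain complex with homology $H_*(Z^a,Z^{a_0})$. These isomorphisms commute with the maps induced by increasing $a$.
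\end{thm}

This is the usual Morse homology theorem for the index pair $(Z^a\cap\{f\ge a_0\},Z\cap\{f=a_0\})$; see \cite{Flo,Sal}, and \cite[\S2]{AM06} for gradient-like fields. The last assertion holds because the Morse complex is the cellular complex of a filtration by forward invariant sets, which can be chosen compatibly with sublevels.

\section{Adapted charts and the relative Morse index}

\subsection{Adapted charts}
Fix $r\in(1/2,s)$ and $q_0\in\Lambda^r$. Choose a smooth map $e$ from a neighborhood of $q_0(0)$ to $O(N)$ with $e(x)\R^n=T_xM$. Write $\tilde v=e(q(0))^{-1}v$ and $\tilde u=e(q(0))^{-1}u$; these are $\R^n$-valued.

\begin{lem}\label{lem:chart}
There are a neighborhood $O$ of $q_0$ in $\Lambda^r$, an integer $k_0$, and a smooth map $y:O\to\R^\ell$ such that $(y,Q_{k_0}\tilde v)$ is a chart of $\Lambda^r$ on $O$, with values in $\R^\ell\times Q_{k_0}H^{r-1}$. Its restriction to $O\cap\Lambda^s$ is a chart of $\Lambda^s$, with values in $\R^\ell\times Q_{k_0}H^{-\sigma}$.
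\end{lem}

\begin{proof}
The substitution $h=G_{q_0}e(q_0(0))\eta$ identifies $T_{q_0}\Lambda^r$ with a subspace of codimension $n$ of $H^r(I,\R^n)$. Let $1/2<r'<r$. Since $G_q$ is smooth in $q\in\Lambda^{r'}$, we have
$$\big\|\diff\tilde v(q_0)[h]-\dot\eta\big\|_{r-1}\lesssim\|h\|_{r'} .$$
So $\diff\tilde v(q_0)$ is Fredholm. Step functions are dense in $H^{r-1}$, hence for large $k_0$ the operator $Q_{k_0}\diff\tilde v(q_0)$ is onto $Q_{k_0}H^{r-1}$, with finite dimensional kernel. Choose $y$ with $\diff y(q_0)$ an isomorphism on this kernel, and apply the inverse function theorem.

Now $q(0)$, $G_q\in H^r$ and the step function $P_{k_0}\tilde v$ are smooth functions of the coordinates in $\R^\ell\times Q_{k_0}H^{r-1}$. The formula
$$q(t)=q(0)+\int_0^tG_q\,e(q(0))\big(P_{k_0}\tilde v+Q_{k_0}\tilde v\big)$$
shows that $q\in H^s$ whenever $Q_{k_0}\tilde v\in H^{-\sigma}$, and that the inverse chart is smooth for these stronger norms.
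\end{proof}

We call $z=(y,Q_{k_0}\tilde v,\tilde u)$ an \emph{adapted chart} of $\M$. It takes values in the Hilbert space
$$\HH=\R^\ell\times Q_{k_0}H^{-\sigma}\times H^\sigma,$$
whose scalar product and norm we denote by $(\cdot,\cdot)$ and $|\cdot|$. For $k\ge k_0$ we let $P_k$ act on $\HH$, as the identity on $\R^\ell$. These are orthogonal projections of finite rank which converge strongly to the identity. They commute with the self-adjoint operator
$$L(y,v,u)=(0,DQ_{k_0}u,D^{-1}v),$$
which has finite dimensional kernel and is an isometric involution on its orthogonal complement. In the chart,
\begin{equation}\label{eq:Lb}
\A(z)=\tfrac12(Lz,z)+b(z),\qquad b(z)=\langle\tilde u,P_{k_0}\tilde v\rangle-\int_0^1H(t,q,G_qu)\,\diff t .
\end{equation}

The function $b$ is $C^2$, by the growth of the derivatives of $H$ and because $H^\sigma\subset L^\mu$ for some $\mu>2$. Let $|\cdot|_{\rm w}$ be the weaker norm of $\R^\ell\times H^{r-1}\times L^2$. By the first part of Lemma~\ref{lem:chart}, for $q$ in an $H^r$-compact subset of $O$,
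\begin{equation}\label{eq:weak}
|\diff b(z)[\zeta]|\lesssim(1+\|u\|^2)|\zeta|_{\rm w},\qquad|\diff^2b(z)[\zeta,\zeta']|\lesssim(1+\|u\|^2)|\zeta|_{\rm w}|\zeta'|_{\rm w}.
\end{equation}
Bounded sets of $\HH$ are pre-compact for $|\cdot|_{\rm w}$. Hence the Hessian of $b$ at any point is compact.

\subsection{Compactness}
Set $\rho^2=\|u\|^2+\|v\|_{-\sigma}^2$. Note that $u$ is measured in $L^2$ here.

\begin{lem}\label{lem:PS}
Each set $\{\rho\le R\}$ is a finite union of closed sets $\Omega$ with the following properties. The set $\Omega$ lies in an adapted chart, $\nabla b(\Omega)$ is pre-compact, and every sequence in $\Omega$ with $\nabla\A\to0$ has a subsequence converging in $\Omega$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frame}, the set $\pi(\{\rho\le R\})$ has compact closure in $\Lambda^r$. Cover it by finitely many compact sets $K$, each inside a set $O$ as in Lemma~\ref{lem:chart}, and put $\Omega=\{\rho\le R,\ q\in K\}$. By \eqref{eq:weak}, $\nabla b(\Omega)$ is pre-compact. If $Lz_i+\nabla b(z_i)\to0$, a subsequence of $Lz_i$ therefore converges. The component of $z_i$ in $\ker L$ is bounded, so a subsequence of $z_i$ converges in $\HH$. The limit lies in the chart and in $\Omega$, because $K$ is compact.
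\end{proof}

Where $\rho$ is large we use the vertical vector field
$$V(q,u)=(0,\,u-D^{-1}v).$$
From \eqref{eq:growth} and $\|D^{-1}v\|\le\|v\|_{-\sigma}$ we get, for a suitable constant $C_0>0$,
\begin{align*}
\diff\A[V]&=\A-\int_0^1(p\cdot\partial_pH-H)\,\diff t-\|v\|_{-\sigma}^2+\langle G_q^{-1}\partial_pH,D^{-1}v\rangle\\
&\le\A+C-\tfrac12\|u\|^2-\|v\|_{-\sigma}^2+(\|u\|+C)\|v\|_{-\sigma}\ \le\ \A+C_0-1-\tfrac18\rho^2 .
\end{align*}
Thus $\diff\A[V]\le-1$ outside the interior of the closed set
$$\mathcal C=\{\rho^2\le8(\A+C_0)\}.$$
All critical points lie in the interior of $\mathcal C$, and $\A\ge-C_0$ on $\mathcal C$. By Lemma~\ref{lem:PS} and non-degeneracy, \emph{each sublevel of $\A$ contains only finitely many critical points}.

\subsection{The relative Morse index}\label{ss:index}
Let $B$ be a non-degenerate bounded symmetric form on $T_x\M$ which is compact on the vertical space $\ker\diff\pi$. Let $H^+$ be its positive spectral subspace with respect to some Hilbert product. Then $\diff\pi|_{H^+}$ has finite dimensional kernel and closed range. Otherwise there would be unit vectors $\zeta_i\in H^+$ with $\zeta_i\rightharpoonup0$ and $\diff\pi[\zeta_i]\to0$, whence $B(\zeta_i,\zeta_i)\to0$, contradicting coercivity on $H^+$. So $\diff\pi|_{H^+}$ has an index in $\Z\cup\{-\infty\}$. This index is invariant under deformations of $B$ and of the Hilbert product. By \eqref{eq:Lb}, all this applies to the Hessian of $\A$ at a critical point.

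\begin{dfn}
The \emph{relative Morse index} of a critical point $x$ is $\m(x)=-\operatorname{ind}\diff\pi|_{H^+}$, where $H^+$ is the positive spectral subspace of $\diff^2\A(x)$.
\end{dfn}

We shall see that $\m(x)$ is finite. It is the relative Morse index of \cite[Section 3]{AS22}, normalized by adding the $n$ constant vertical directions to the reference subspace used there. Indeed, $\diff\pi$ maps the orthogonal complement of this enlarged subspace isomorphically onto the tangent space of the base.

\section{Admissible vector fields}

\subsection{Vector fields of finite type}
\begin{dfn}
A smooth vector field $X$ on an open subset of $\M$ has \emph{type $k$} if there are smooth functions $\alpha\ge0$, $\beta\ge0$, $\gamma\in\R$ and $\Gamma\in\mathfrak{so}(N)$ on this set such that
\begin{equation}\label{eq:type}
\begin{aligned}
Q_k\,\diff v[X]&=Q_k\big(\Gamma v-\beta Du\big),\\
Q_k\,\diff u[X]&=Q_k\big(\Gamma u-\alpha D^{-1}v+\gamma u\big).
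\end{aligned}
\end{equation}
\end{dfn}

Type $k$ implies type $k+1$, and fields of type $k$ can be glued by partitions of unity. There are two basic examples. The field $V$ has type $0$, with $\alpha=\gamma=1$, $\beta=0$ and $\Gamma=0$. In an adapted chart, for $k\ge k_0$ and a constant $\lambda\ge0$, every smooth field
\begin{equation}\label{eq:example}
z\mapsto-\lambda Lz+\kappa(z),\qquad\kappa(z)\in P_k\HH,
\end{equation}
has type $k$, with $\alpha=\beta=\lambda$ and $\gamma=0$. Here $\Gamma=\diff e[X]\,e^{-1}$ accounts for the rotation of the frame $e(q(0))$.

\subsection{Local models at the critical points}
A periodic orbit need not belong to any $Y_k$. We correct this by a small change of variables.

Enumerate the critical points as $x_1,x_2,\dots$. For $x=x_i$ take an adapted chart, and let $B=L+K$ be the Hessian of $\A$ at $x$. Then $B$ is invertible and $K$ is compact. Choose closed chart balls $U_x\subset\mathcal C$ centered at the points $x$, pairwise disjoint and closed in $\M$, such that $\A$ oscillates by at most $2^{-i}$ on $U_{x_i}$ and
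$$|\nabla\A(z)-B(z-x)|\le\tfrac14|B(z-x)|\qquad\text{on }U_x .$$
Each sublevel of $\A$ meets finitely many of these balls. Let $U_x'$ be the closed ball of half the radius, and let $\chi$ be a smooth function supported in $U'_x$ and equal to $1$ near $x$. For an integer $k_x$ put
$$\hat x=P_{k_x}x,\qquad B_x=L+P_{k_x}KP_{k_x},\qquad X_x(z)=-B_x(z-\hat x),\qquad\Psi(z)=z+\chi(z)(x-\hat x).$$
The field $X_x$ is of the form \eqref{eq:example} with $\lambda=1$.

As $k_x\to\infty$ we have $\hat x\to x$, $B_x\to B$ in norm, and $\diff\Psi\to\mathrm{id}$ uniformly. So for large $k_x$ the map $\Psi$ is a diffeomorphism of $U_x$ with $\Psi(\hat x)=x$, and
$$\Psi(z)-x=z-\hat x+o(1)|z-\hat x|$$
uniformly on $U_x$. It follows that $|\nabla(\A\circ\Psi)+X_x|\le\frac12|X_x|$ on $U_x$ when $k_x$ is large. We fix such a $k_x$, also requiring that $\hat x$ be interior to $U_x'$ and that the segment from $B$ to $B_x$ consist of invertible operators.

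Extending by the identity, we obtain a diffeomorphism $\Psi$ of $\M$. The function
$$f=\A\circ\Psi$$
has the critical points $\hat x$, equals $\A$ outside the balls $U_x'$, and satisfies
\begin{equation}\label{eq:local}
\diff f[X_x]\le-\tfrac12|X_x|^2\qquad\text{on }U_x .
\end{equation}
Its restriction to each $Y_k$ is smooth. Indeed, critical points have bounded $u$, so $\Psi$ maps $Y_k$ smoothly into $\Lambda^s\times(H^\sigma\cap L^\infty)$, where $\A$ is smooth.

\subsection{Definition and existence}
\begin{dfn}\label{dfn:adm}
Given local models as above, a smooth vector field $X$ on $\M$ is \emph{adapted to $f$} if:
\begin{enumerate}
\item[(A1)] $X=X_x$ near each $\hat x$, and $\diff f[X]<0$ away from the points $\hat x$;
\item[(A2)] for every $a$ there is $k$ such that $X$ has type $k$ on $\{f<a\}$;
\item[(A3)] for every $a$ there is $R$ such that $X$ is vertical on $\{f<a,\ \|v\|_{-\sigma}>R\}$.
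\end{enumerate}
A vector field $F$ is \emph{admissible} if $F=\Psi_*X$ for some choice of local models and some adapted $X$.
\end{dfn}

Since $\Psi$ conjugates $(f,X)$ to $(\A,F)$, we work with $(f,X)$ from now on. By gluing, we may take $\alpha=\beta=1$ and $\gamma=0$ near the rest points in \eqref{eq:type}.

\begin{prop}\label{prop:exist}
Adapted vector fields exist.
\end{prop}

\begin{proof}
For an integer $j$, the set
$$S_j=\big(\mathcal C\cap\{\A\le j\}\big)\setminus\bigcup_x\operatorname{int}U_x$$
is closed and contains no critical point, and $\rho$ is bounded on it. By Lemma~\ref{lem:PS} there are $c_j>0$, an integer $k(j)$, and a covering of $S_j$ by finitely many pieces, each in an adapted chart, on which
$$|\nabla\A|\ge c_j,\qquad|Q_{k(j)}\nabla b|\le c_j/2 .$$

We assign a local vector field to each point $z_0$ outside the interiors of the $U_x$. If $z_0\notin\mathcal C$, we take $V$. If $z_0\in\mathcal C$, we put $j=\lceil\A(z_0)\rceil$ and take, in the chart of a piece of $S_j$ containing $z_0$, the affine field
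$$z\mapsto-\frac{Lz+P_{k(j)}\nabla b(z_0)}{|\nabla\A(z_0)|}.$$
It has type $k(j)$ by \eqref{eq:example}, and the derivative of $\A$ along it is at most $-c_j/2$ at $z_0$. We restrict each field to a neighborhood of $z_0$ which misses all $U_x'$, on which $\A$ and $\rho$ oscillate by less than $1$, and on which the derivative of $f=\A$ along the field is at most $-1$, respectively $-c_j/4$.

Glue these fields and the fields $X_x$ on $\operatorname{int}U_x$ by a smooth partition of unity. Then (A1) follows from \eqref{eq:local}. Apart from $V$, the only fields contributing on $\{f<a\}$ are finitely many $X_x$ and the affine fields with $-C_0\le j\le a+2$. Their types are bounded, and $\rho$ is bounded on their domains. This gives (A2) and (A3).
\end{proof}

\begin{rmk}
On each sublevel, $\diff f[X]$ is by construction bounded away from zero outside any neighborhood of the rest points. So the pair $(f,X)$ also satisfies the Palais--Smale condition, and the perturbation in Proposition~\ref{prop:MS} preserves this.
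\end{rmk}

\section{Pre-compactness and transversality}

\subsection{Reduction to finite dimensions}
Let $X$ be adapted and let $a\in\R$. Take $R$ as in (A3), so large that $\|v\|_{-\sigma}\le R$ on each $U_x$ meeting $\{f<a\}$. Call $k$ \emph{large for $a$} if $X$ has type $k$ on $\{f<a\}$, if $k\ge k_x$ for all these $x$, and if
\begin{equation}\label{eq:large}
4^{k\sigma}R^2<\iota2^k .
\end{equation}
Since $\sigma<1/2$, all sufficiently big integers are large for $a$.

\begin{prop}\label{prop:reduction}
Let $k$ be large for $a$, and let $d=n2^k$. Within $\{f<a\}$ the following hold.
\begin{enumerate}
\item $Y_k$ and $Z_k$ are invariant. All rest points, and all orbits connecting them, lie in the interior of $Z_k$ in $Y_k$.
\item The Morse index of $\hat x$ for $X|_{Y_k}$ is $\m(x)+d$.
\item $W^u(\hat x)$ and $W^s(\hat y)$ are transverse in $\M$ if and only if the corresponding manifolds of $X|_{Y_k}$ are transverse in $Y_k$.
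\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the high modes
$$w=(D^{-1/2}Q_kv,\ D^{1/2}Q_ku)\in\R^2\otimes L^2(I,\R^N).$$
Along an orbit $z(\tau)$, equation \eqref{eq:type} reads
\begin{equation}\label{eq:w}
w'=(S\otimes\mathrm{id}+\mathrm{id}\otimes\Gamma)\,w,\qquad S=\begin{pmatrix}0&-\beta\\-\alpha&\gamma\end{pmatrix}.
\end{equation}
In particular $\{w=0\}$ is invariant. The fundamental solution of \eqref{eq:w} is $\Phi(\tau)\otimes g(\tau)$, where $g(\tau)\in O(N)$ and $\Phi$ is the fundamental solution of the planar system
$$\phi'=-\beta\psi,\qquad\psi'=-\alpha\phi+\gamma\psi .$$

Suppose that the orbit connects two rest points, so that $\alpha=\beta=1$ and $\gamma=0$ for large $|\tau|$. The planar solutions bounded at $-\infty$ form a line $\ell^u$, and are multiples of $e^{\tau}(1,-1)$ for $\tau\ll0$. Those bounded at $+\infty$ form a line $\ell^s$, and are multiples of $e^{-\tau}(1,1)$ for $\tau\gg0$. Since
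$$(\phi\psi)'=\gamma\phi\psi-\alpha\phi^2-\beta\psi^2\le\gamma\phi\psi,$$
the product $\phi\psi$ stays negative once it is negative. Hence
\begin{equation}\label{eq:lines}
\ell^u\ne\ell^s .
\end{equation}
So \eqref{eq:w} has no non-zero bounded solution, and $w=0$ along the orbit.

By (A3), an orbit which meets $\{\|v\|_{-\sigma}>R\}$ stays in a single fibre of $\pi$. Thus $\|v\|_{-\sigma}\le R$ along connecting orbits. On the other hand, where $w=0$ and $\|v\|_{-\sigma}\le R$, we have $E\le4^{k\sigma}R^2<\iota2^k$ by \eqref{eq:large}. These two facts prove (1).

(2) Near $\hat x$, the adapted chart identifies $Y_k$ with $P_k\HH$ and $\pi$ with the linear map which forgets $\tilde u$. The operator $B_x$ preserves $P_k\HH$ and equals $L$ on $Q_k\HH$. Let $i$ be the Morse index of $\hat x$ in $Y_k$. The positive spectral subspace of $B_x$ is the sum of a $(2d-i)$-dimensional subspace of $P_k\HH$ and of the graph of $D^{-1}$ over $Q_kH^{-\sigma}$. The map $\diff\pi$ sends the first summand into the tangent space of $B_k$, which has dimension $d$. It sends the second one isomorphically onto a complement of that space. Its index is therefore $d-i$. By Subsection~\ref{ss:index}, applied to the segment from $B$ to $B_x$, this index equals $-\m(x)$.

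(3) Take an orbit from $\hat x$ to $\hat y$. Since $w$ vanishes along it, $\diff w$ carries the linearized flow to the flow of \eqref{eq:w}. Near the rest points $X$ is linear in the charts, and we read off the following for $\tau\ll0$. The kernel of $\diff w$ is $TY_k$, its image is $\R^2\otimes\mathcal N$ with $\mathcal N=Q_kL^2(I,T_{q(0)}M)$, and
$$\diff w(TW^u(\hat x))=\ell^u(\tau)\otimes\mathcal N .$$
Moreover, $TW^u(\hat x)\cap TY_k$ is the tangent space of the unstable manifold of $X|_{Y_k}$. The same holds for $W^s(\hat y)$ and $\ell^s$ when $\tau\gg0$. The flow $\Phi\otimes g$ propagates these statements along the whole orbit. By \eqref{eq:lines}, the images of $TW^u(\hat x)$ and $TW^s(\hat y)$ in $T\M/TY_k$ are then complementary. Hence these two spaces span $T\M$ if and only if their intersections with $TY_k$ span $TY_k$.
\end{proof}

By \eqref{eq:fibre}, and since $|f-\A|\le1$, the function $f$ is proper on $Z_k$. So all intersections $W^u(\hat x)\cap W^s(\hat y)$ are pre-compact. When transverse and non-empty, they have dimension $\m(x)-\m(y)$.

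\subsection{The Morse--Smale property}
\begin{prop}\label{prop:MS}
There is an adapted vector field whose stable and unstable manifolds all meet transversally.
\end{prop}

\begin{proof}
We start from Proposition~\ref{prop:exist} and run Smale's induction \cite{Sma} over the critical values. Let $c$ be one of them, and assume that transversality holds for the rest points below level $c$. Let $k$ be large for $c+1$. Choose $\epsilon>0$ such that $[c-2\epsilon,c)$ contains no critical value, and such that for each $\hat x$ at level $c$ the part of $W^u(\hat x)\cap Y_k$ in $\{f\ge c-2\epsilon\}$ is a compact disc in $\operatorname{int}U_x$.

An arbitrarily small isotopy of $Y_k\cap\{f=c-2\epsilon\}$ makes the boundary sphere of this disc transverse to the stable manifolds of $X|_{Y_k}$. Its effect can be realized by adding to $X|_{Y_k}$ an arbitrarily small field $\kappa$, supported in a fixed compact subset of
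$$Y_k\cap\operatorname{int}U_x\cap\{c-2\epsilon<f<c-\epsilon\};$$
see \cite{Sma} or \cite[\S4]{Mil65}. In the adapted chart, extend $\kappa$ as $\kappa(P_kz)\,\vartheta(|Q_kz|^2)$. Here $\vartheta$ is a cut-off function with $\vartheta(0)=1$, so narrow that the support stays in $\operatorname{int}U_x\cap\{c-2\epsilon<f<c-\epsilon\}$ and away from $\hat x$. The extension has type $k$ by \eqref{eq:example}. For small $\kappa$, adding it to $X$ changes $\diff f[X]$ by at most half of its value. So the new field is adapted, and $k$ is still large for $c+1$.

By Proposition~\ref{prop:reduction}(3), transversality now holds in $\M$ up to level $c$; orbits between lower rest points were not affected. Each sublevel is modified only finitely many times, so the process yields the required field.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{The Morse complex and its homology}

\subsection{The boundary homomorphism}
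Let $X$ be adapted and Morse--Smale. Let $C_j$ be the $\Z_2$-vector space generated by the critical points $x$ with $\m(x)=j$, and set
$$\partial x=\sum_{\m(y)=\m(x)-1}\#\big(W^u(\hat x)\cap W^s(\hat y)/\R\big)\;y .$$
Let $C^a_*$ be the finite dimensional subspace generated by the critical points of action at most $a$. By \eqref{eq:fibre} we can fix $C_1>C_0$ such that, on every $Y_k$,
\begin{equation}\label{eq:sandwich}
\A\le E+C_1\quad\text{everywhere},\qquad\A>\tfrac14E-C_1\quad\text{where }\|\xi\|\le C .
\end{equation}

Call a level $a$ \emph{good} if it lies in none of the intervals $\A(U_x)$. Since $\Psi$ preserves each $U_x$, for such a level we have $\{f\le a\}=\{\A\le a\}$. The level $-C_1$ is good and lies below all critical values. The levels which are not good form a set of finite measure. Put
$$Z_k^a=Z_k\cap\{\A\le a\},\qquad Z_k^-=Z_k^{-C_1}.$$

Let $a>0$ be good and let $k$ be large for $a+1$. By Proposition~\ref{prop:reduction}, Theorem~\ref{thm:classical} applies to $Z_k$ in $Y_k\cap\{f<a+1\}$, and its complex is $(C^a_*,\partial)$ with degrees shifted by $d$. Therefore \emph{$\partial$ is well defined, $\partial^2=0$, and}
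\begin{equation}\label{eq:HM}
HM^a_j:=H_j(C_*^a,\partial)\cong H_{j+d}(Z^a_k,Z^-_k).
\end{equation}
For good levels $a\le a'$ and $k$ large for $a'+1$, these isomorphisms commute with the maps induced by inclusion. The homology $HM_j$ of the whole complex is the direct limit of the $HM_j^a$.

The right-hand side of \eqref{eq:HM} involves neither $X$ nor the local models. Two admissible Morse--Smale fields have arbitrarily high common good levels, and at these levels their groups $HM^a_*$ are isomorphic. The identities
$$\dim C^a_j=\dim HM^a_j+\operatorname{rank}\partial|_{C^a_j}+\operatorname{rank}\partial|_{C^a_{j+1}}$$
then show, by induction on $j$, that their boundary operators have the same rank on each $C_j^a$, hence on each $C_j$. A complex of vector spaces is determined up to isomorphism by its homology and these ranks. We will see next that $HM_*$ does not depend on the field, and this completes the proof of Theorem~\ref{thm:main}(2).

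\subsection{Comparison with the free loop space}
Fix $j$. For good levels $0<a\le a'$, let $r(a,a')$ be the rank of $HM_j^a\to HM_j^{a'}$. For $0<c\le c'$, let $\bar r(c,c')$ be the rank of $H_j(\Lambda_c)\to H_j(\Lambda_{c'})$.

\begin{lem}\label{lem:ranks}
\leavevmode
\begin{enumerate}
\item If $c\ge4(a+C_1)$ and $a'\ge c'+C_1$, then $r(a,a')\le\bar r(c,c')$.
\item If $a\ge c+C_1$ and $c'\ge4(a'+C_1)$, then $\bar r(c,c')\le r(a,a')$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ large for $a'+1$, with $\iota2^k\ge c'$, and consider the open subsets
$$T^0=\{\|\xi\|>C\},\qquad T^c=T^0\cup\{E<c\}$$
of $Z_k$. Excision, the Thom isomorphism and Theorem~\ref{thm:broken} give
$$H_{j+d}(T^c,T^0)\cong H_j(B_k\cap\{E<c\})\cong H_j(\Lambda_c),$$
naturally in $c$. Let $\mu_t$ be the map $(q,\xi)\mapsto(q,t\xi)$. By \eqref{eq:fibre}, the function $t\mapsto\A(\mu_tz)$ decreases on $[1,\infty)$ for $z\in T^0$, and $\mu_\lambda(T^0)\subset Z_k^-$ for some large $\lambda$. Together with \eqref{eq:sandwich}, this gives maps of pairs
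\begin{align*}
(Z^a_k,Z^-_k)&\hookrightarrow(T^c,T^0)&&\text{if }c\ge4(a+C_1),\\
\mu_\lambda:(T^c,T^0)&\to(Z^a_k,Z^-_k)&&\text{if }a\ge c+C_1 .
\end{align*}

In case (1), the composition
$$(Z^a_k,Z^-_k)\to(T^c,T^0)\to(T^{c'},T^0)\to(Z^{a'}_k,Z^-_k)$$
is homotopic to the inclusion through the maps $\mu_t$, $1\le t\le\lambda$. Indeed, along this homotopy the action of a point of $T^0$ decreases, and $Z^-_k\subset T^0$. Every other point of $Z_k^a$ has $E<c$, so its whole fibre lies in $Z^{a'}_k$. In case (2), the composition
$$(T^c,T^0)\to(Z^a_k,Z^-_k)\to(Z^{a'}_k,Z^-_k)\to(T^{c'},T^0)$$
is homotopic to the inclusion in the same way, because $\mu_t$ preserves $T^c$ and $T^0$ for $t\ge1$. Both inequalities now follow from \eqref{eq:HM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The group $H_j(\Lambda M)$ is the direct limit of the $H_j(\Lambda_c)$. Set
$$r(a)=\inf_{a'}r(a,a'),\qquad\bar r(c)=\inf_{c'}\bar r(c,c').$$
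The first number is finite because $C_*^a$ is finite dimensional, and the second is finite by Lemma~\ref{lem:ranks}(2). They are therefore the dimensions of the images of $HM_j^a$ in $HM_j$ and of $H_j(\Lambda_c)$ in $H_j(\Lambda M)$. Lemma~\ref{lem:ranks} gives
$$r(a)\le\bar r(c)\quad\text{for }c\ge4(a+C_1),\qquad\bar r(c)\le r(a)\quad\text{for }a\ge c+C_1 .$$
Hence $\sup_ar(a)=\sup_c\bar r(c)$. The spaces $HM_j$ and $H_j(\Lambda M)$ are the increasing unions of these images. So they have the same finite or countable dimension, and
$$HM_j\cong H_j(\Lambda M;\Z_2).$$
The right-hand side depends neither on $H$ nor on $s$ or $F$.

Finally, the Floer homology of $T^*M$ with $\Z_2$-coefficients is isomorphic to $H_*(\Lambda M;\Z_2)$. This theorem is due to Viterbo \cite{Vit}. See \cite{AbS} for a proof which covers the Hamiltonians \eqref{eq:H}, and \cite{Abo} for the grading when $M$ is not orientable.
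\end{proof}

Every step above respects the connected components of $\M$. The isomorphism therefore holds separately in each free homotopy class of loops.

\end{document}
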